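\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\sr}{\mathscr}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\gen}[1]{\langle#1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Closed hypersurfaces with constrained Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an open subset of $\Ss^n$, $n\geq 2$. Gromov asked when $A$
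contains the image of the Gauss map of a closed hypersurface immersed in
$\R^{n+1}$. An elementary necessary condition is that $A\cup -A=\Ss^n$. We
prove, in every dimension, that this condition is not sufficient, even for
connected $A$. We also prove that it is sufficient if $A$ contains a single
great semicircle and satisfies a connectivity hypothesis. This gives a complete
answer when the complement of $A$ has $(n-1)$-dimensional measure zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}\label{S:introduction}

By a \emph{closed hypersurface} we mean a $C^1$ immersion
$f\colon M\to\R^{n+1}$ of a compact, connected, oriented $n$-manifold without
boundary. Its \emph{Gauss map} $\nu\colon M\to\Ss^n$ assigns to each point the
positive unit normal, and $\nu(M)$ is its \emph{spherical image}. At a maximum
of the height function $\gen{f,\xi}$ we have $\nu=\pm\xi$. Hence any set
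$A\subset\Ss^n$ which contains a spherical image satisfies
\begin{equation}\label{E:antipodal}
	A\cup -A=\Ss^n.
\end{equation}
If $f$ is an embedding, then $\nu$ is onto. A figure eight in the plane shows
that this fails for immersions.

\begin{defn}
Let $A\subset\Ss^n$. A closed hypersurface is \emph{$A$-directed} if
$\nu(M)\subset A$. An open set $A$ is \emph{diffuse} if it contains a closed
great semicircle, and \emph{condensed} otherwise.
\end{defn}

M.~Gromov posed the problem of deciding for which sets $A$ there is an
$A$-directed closed hypersurface; see \cite{Gromov,Gromov2} and the accounts by
M.~Ghomi in \cite{Ghomi,Ghomi2}. Since $\nu(M)$ is connected, one may assume
that $A$ is connected. For an open arc $A\subset\Ss^1$ the answer is simple: an
$A$-directed closed curve exists if and only if \eqref{E:antipodal} holds, and
this happens if and only if $A$ is diffuse. From now on, $n\geq2$. Here Gromov
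found the following sufficient condition (\cite{Gromov}, p.~186).

\begin{uthm}[Gromov]
Let $A\subset\Ss^n$ be open and let $p\in A$. Suppose that every great circle
through $p$ has a closed semicircle which contains $p$ and lies in $A$. Then
every closed parallelizable $n$-manifold admits an $A$-directed immersion.
\end{uthm}

As recorded in \cite{Ghomi,Ghomi2}, the only known restriction on a connected
open set $A$ has been \eqref{E:antipodal}. The first question is therefore
whether \eqref{E:antipodal} is sufficient. We answer it in the negative
(Theorem~\ref{T:nonexistence}):
\begin{quote}
\emph{For each $n\geq2$ there is a connected open set $A\subset\Ss^n$, with
smooth boundary and satisfying \eqref{E:antipodal}, for which no closed
hypersurface is $A$-directed.}
\end{quote}
The complement of $A$ can be given arbitrarily small volume, and for $n=2$ the
set $A$ can be taken to be a disc.

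These sets are condensed. For diffuse sets we show that one semicircle can do
the work of the whole pencil required by Gromov (Theorem~\ref{T:existence}):
\begin{quote}
\emph{If an open set $A$ satisfies \eqref{E:antipodal}, contains a closed half
of a great circle $C$, and meets every round tube about $C$ in a connected set,
then the $n$-torus admits an $A$-directed immersion.}
\end{quote}
In particular, a closed set of $(n-1)$-dimensional measure zero is omitted by
the Gauss map of some closed hypersurface if and only if it contains no pair of
antipodal points. We do not obtain a characterization valid for all open sets;
what remains of Gromov's problem is discussed in \S\ref{S:final}.

The division into two cases parallels the work of N.\,C.~Saldanha and P.~Z\"uhlke
\cite{SalZueh} on plane curves with constrained curvature. They call a curve
condensed or diffuse according as its unit tangent sweeps less or more than a
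semicircle. A condensed curve is a graph, and it may be trapped among graphs.
On a diffuse curve one can graft straight segments, and the slack gained at one
place can be spread until the entire curve is loose. We carry their terminology
over to hypersurfaces, with the constraint placed on the normal. On the
condensed side, the property of being nearly a graph will be propagated from
small scales to large ones, with the help of normal translations. On the diffuse
side, the slack gained by grafting along one semicircle will be spread over the
whole sphere of normals.

\subsection*{Outline of the sections}
In \S\ref{S:flat} we define what it means for an immersed hypersurface to be
nearly flat at a given scale. The true normal may be far from the apparent one
at most scales, so we single out the \emph{contact points}, where a large ball
touches the hypersurface. At these points the two normals nearly agree, up to
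sign.

In \S\ref{S:normal} it is shown that if the normals at the contact points lie
near a purely unrectifiable set, then the hypersurface is much flatter than it
was assumed to be. The reason is that its normal translates cannot focus.

The counterexample is constructed in \S\ref{S:condensed}. It is a thin spiral
channel with rough walls. An induction on the scale shows that nearby contact
normals always lie in the same turn of the spiral. The hypersurface is then
nearly flat at every scale, which is absurd.

In \S\ref{S:grafting} we study homotopy classes of corrugations of a linear map.
Grafting shows that these classes behave like germs of analytic functions: they
obey an identity principle, and they extend to certain convex hulls. In
\S\ref{S:diffuse} they are continued from one semicircle to the whole sphere,
and then to the zero map, where they yield an immersed torus. These two sections
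are independent of \S\S\ref{S:flat}--\ref{S:condensed}.

\subsection*{Related work}
Directed immersions are treated in the books \cite{EliMis,Gromov,Spring}.
Explicit hypersurfaces whose Gauss map omits a given finite set without
antipodal pairs were built from figure eights by Ghomi \cite{Ghomi}. The formula
used for grafting in Proposition~\ref{P:grafting} is the basic one of convex
integration, and its repeated use is a form of Gromov's iterated convex hull
extensions. The argument of \S\ref{S:diffuse} is modeled on the Hartogs
extension phenomenon, except for its last step, which follows Gromov's way of
reaching the zero map. Trapped plane curves go back to Dubins \cite{Dubins}. A
similar separation of flexible from rigid curves appears in \cite{GouSal}.

Our notion of flatness is that of Reifenberg \cite{Reifenberg}, adapted to
immersions. Sliding paraboloids and improvement of flatness by compactness are
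standard tools in regularity theory; see, e.g., \cite{Savin}. Hartman and
Nirenberg \cite{HarNir} and Korobkov \cite{Korobkov} proved rigidity theorems for
functions whose gradient has range with empty interior. These do not apply here,
because a spherical image fills at least half of the sphere. Single
hypersurfaces containing no rectifiable curves were constructed in
\cite{Bishop,DavTor}. We need a whole family, which is built in
Lemma~\ref{L:rough} by the same device of adding wrinkles at finer and finer
scales.

\section{Flatness and contact points}\label{S:flat}

\subsection*{Basic terminology}
Let $f\colon M\to\R^{n+1}$ be a closed hypersurface. For $x,y\in M$, let
$d(x,y)$ be the infimum of the diameters of $f(\gamma)$, over all paths $\gamma$
in $M$ from $x$ to $y$. This is a metric which induces the topology of $M$, and
$\abs{f(x)-f(y)}\leq d(x,y)$. Its closed balls are denoted by $B(x,r)$. The
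constants implicit in the notation $O(\cdot)$ depend only on $n$.

\begin{defn}\label{D:flat}
Let $\beta,r>0$ and let $P$ be a hyperplane through $f(x)$. We say that $f$ is
\emph{$\beta$-flat at $(x,r)$}, with respect to $P$, if:
\begin{enumerate}
\item[(i)] Every point of $f(B(x,r))$ is within $\beta r$ of $P$.
\item[(ii)] Every $p\in P$ with $\abs{p-f(x)}\leq r$ is within $\beta r$ of
$f(y)$ for some $y\in B(x,r)$. Such a $y$ is called a \emph{lift} of $p$.
\item[(iii)] $d(y,z)\leq\abs{f(y)-f(z)}+\beta r$ for all $y,z\in B(x,r)$.
\end{enumerate}
\end{defn}

Condition (iii) says that $B(x,r)$ consists of a single sheet. Given $\beta$, a
closed hypersurface is $\beta$-flat at $(x,r)$ for all $x$ once $r$ is small,
since it is then a graph of small slope. It is not $\frac12$-flat at $(x,r)$
when $r$ is large, since (ii) fails.

\begin{rem}\label{R:chain}
Suppose that $d(y_i,y_{i+1})\leq\delta$ for $0\leq i<m$ and that all $f(y_i)$
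are within $\delta$ of a segment of length $l$. Concatenating paths, we get
$d(y_0,y_m)\leq l+4\delta$, whatever the value of $m$.
\end{rem}

\begin{lem}\label{L:restrict}
If $f$ is $\beta$-flat at $(x,r)$ with respect to $P$ and $d(x,y)+\rho\leq r$,
then $f$ is $(5\beta r/\rho)$-flat at $(y,\rho)$ with respect to the hyperplane
$P'$ through $f(y)$ parallel to $P$.
\end{lem}
\begin{proof}
Only (ii) needs an argument. Let $p\in P'$, $\abs{p-f(y)}\leq\rho$. If
$\rho\leq3\beta r$, then $y$ is a lift of $p$. Otherwise choose $p'\in P'$ with
$\abs{p'-p}\leq3\beta r$ and $\abs{p'-f(y)}\leq\rho-3\beta r$. Let
$z\in B(x,r)$ be a lift of the projection of $p'$ to $P$. Then
$\abs{f(z)-p'}\leq2\beta r$, so $d(y,z)\leq\rho$ by (iii) and
$\abs{f(z)-p}\leq5\beta r$.
\end{proof}

\begin{lem}\label{L:enlarge}
Let $\beta$ be sufficiently small. If $f$ is $\beta$-flat at $(x,r)$ for every
$x\in M$, then it is $O(\beta)$-flat at $(x,\rho)$ for every $x\in M$ and every
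$\rho\in[r,1.05\,r]$.
\end{lem}
\begin{proof}
Take $r=1$, and let $P_y$ be a hyperplane witnessing flatness at $(y,1)$. Fix
$x$ and set $B=B(x,0.9)$. If $y\in B$, then $f(B(y,0.1))$ is within $\beta$ of
$P_x$, and by Lemma~\ref{L:restrict} it is $O(\beta)$-dense in a disc of radius
$0.1$ in $P_y$. Hence $P_y$ and $P_x$ are $O(\beta)$-close within distance $3$ of
$f(x)$. Let $E=\{z\in M: d(z,B)\leq0.25\}$, and let $D\subset P_x$ be the disc of
radius $1.1$ about $f(x)$. We claim that:
\begin{enumerate}
\item[(a)] $f(E)$ is within $O(\beta)$ of $P_x$.
\item[(b)] Every $p\in D$ is within $O(\beta)$ of some $f(z)$ with
$d(z,B)\leq0.23$.
\item[(c)] If $z,z'\in E$ and $\abs{f(z)-f(z')}\leq0.1$, then
$d(z,z')\leq\abs{f(z)-f(z')}+\beta$.
\end{enumerate}
Part (a) follows from the closeness of the hyperplanes. For (b), choose
$p'\in D$ with $\abs{p'-f(x)}\leq0.88$ and $\abs{p'-p}\leq0.22$. A lift $y$ of
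$p'$ lies in $B$, and we let $z\in B(y,1)$ be a lift of the projection of $p$ to
$P_y$. For (c), choose $y,y'\in B$ within $0.25$ of $z,z'$, respectively. Then
$d(y,y')\leq0.6+\beta$, so both $z$ and $z'$ lie in $B(y,1)$, where (iii)
applies.

Next, $B(x,1.05)\subset E$. Otherwise some path starting at $x$, whose image has
diameter less than $1.1$, contains a point $z$ with $d(z,B)=0.25$. By (a), $f(z)$
is within $O(\beta)$ of $D$. Then (b) and (c) give $d(z,B)\leq0.23+O(\beta)$, a
contradiction. Condition (i) at $(x,\rho)$ now follows from (a).

Finally, let $z,z'\in E$ have images within $O(\beta)$ of $D$. Divide the segment
between the nearest points of $D$ into steps of length at most $\beta$. By (b),
(c) and Remark~\ref{R:chain}, $d(z,z')\leq\abs{f(z)-f(z')}+O(\beta)$. This proves
(iii). Together with (b), applied after moving $p$ by $O(\beta)$ towards $f(x)$,
it also proves (ii).
\end{proof}

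\subsection*{Contact points}

\begin{defn}
A point $y\in M$ is an \emph{$r$-contact point} if one of the two open balls of
radius $r$ centered at $f(y)\pm r\nu(y)$ is disjoint from $f(B(y,r))$.
\end{defn}

An $r$-contact point is a $\rho$-contact point for all $\rho\leq r$.

\begin{lem}\label{L:contact}
Let $f$ be $\beta$-flat at $(x,r)$ with respect to a hyperplane $P$ with unit
normal $N$.
\begin{enumerate}
\item[(a)] If $x$ is an $r$-contact point, then $\nu(x)$ is within
$\sqrt{2\beta}$ of $N$ or of $-N$.
\item[(b)] If $\beta\leq\frac1{16}$, there is an $\frac r4$-contact point $y$
with $d(x,y)\leq2\sqrt\beta\,r$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $c$ be the center of the empty ball. Its projection to $P$ has a lift,
so $r\leq\dist(c,P)+\beta r$. That is, $\abs{\gen{\nu(x),N}}\geq1-\beta$.

(b) Let $c=f(x)+\frac r2N$ and let $y$ minimize $\abs{f(y)-c}$ over $B(x,r)$. The
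minimum lies between $(\frac12-\beta)r$ and $\frac r2$. Therefore
$\abs{f(y)-f(x)}^2\leq r\gen{f(y)-f(x),N}\leq\beta r^2$, and
$d(x,y)\leq2\sqrt\beta\,r$. Thus $B(y,\frac r4)\subset B(x,r)$ and $c$ lies on
the normal line at $y$.
\end{proof}

\section{Normal translation}\label{S:normal}

Fix a constant $\eta=\eta(n)>0$, small enough for the finitely many estimates in
this section and in the proof of Proposition~\ref{P:criterion}. A subset of a
sphere or Euclidean space is \emph{purely unrectifiable} if it meets every
rectifiable curve in a set of length zero.

\begin{defn}\label{D:rigid}
Let $\alpha>0$. A set $U\subset\Ss^n$ is \emph{$\alpha$-rigid} if a closed
hypersurface $f$ is $\alpha$-flat at $(x,\frac r{100})$ whenever:
\begin{enumerate}
\item[(i)] $f$ is $\eta$-flat at $(y,\rho)$ for all $y\in M$ and $\rho\leq r$;
\item[(ii)] $\nu(y)\in U$ for every $\frac r2$-contact point $y\in B(x,r)$.
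\end{enumerate}
\end{defn}

Subsets of $\alpha$-rigid sets are $\alpha$-rigid.

\begin{prop}\label{P:rigid}
Let $S\subset\Ss^n$ be compact and purely unrectifiable. Then $S$ has an
$\alpha$-rigid neighborhood for every $\alpha>0$.
\end{prop}

The centers of the balls which touch a set from one side form a normal translate
of it. We shall use paraboloids in place of balls, because the formulas are
simpler. The following lemma is what prevents the translates from focusing.

\begin{lem}\label{L:concave}
Let $w$ be a function on an open ball of $\R^n$ such that
$w(v)-\frac12\abs v^2$ is concave. Suppose that $\nabla w$ lies almost everywhere
in a closed purely unrectifiable set $\Sigma$. Then $w$ is concave.
\end{lem}
\begin{proof}
The gradient of a concave function has locally bounded variation. The
restriction of a map of locally bounded variation to almost every line of a given
direction $e$ again has locally bounded variation (\cite{AFP}, \S3.11). So, on
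almost every such line, $\nabla w$ agrees a.e.\ with a right-continuous map $p(t)$
of locally bounded variation with values in $\Sigma$. Filling in the jumps of $p$
by segments, we obtain a locally rectifiable curve. Hence the range of $p$ has
length zero.

Take $\abs e=1$. The function $\varphi=\gen{p,e}$ is the right derivative of $w$
along the line, and $\varphi(t)-t$ is nonincreasing, so $\varphi$ has no upward
jumps. If $\varphi(t_1)<\varphi(t_2)$ with $t_1<t_2$, then $\varphi$ takes all
intermediate values. This is impossible, since its range has measure zero. Thus
$w$ is concave on almost every line of direction $e$, and by continuity on all of
them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:rigid}]
Suppose that for each $k$ the $\frac1k$-neighborhood of $S$ fails to be
$\alpha$-rigid, as witnessed by $f_k$ and $x_k$. We may assume that $r=1$ and
$f_k(x_k)=0$. Passing to a subsequence, the sets $Y_k=f_k(B(x_k,1))$ converge in
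the Hausdorff metric to a compact set $Y$, and the hyperplanes witnessing flatness
at $(x_k,1)$ converge as well. Choose orthonormal coordinates
$(z,t)\in\R^n\times\R$ in which the limit hyperplane is $t=0$. Write $D_\rho$ for
the open ball of radius $\rho$ about $0$ in $\R^n$.

If $y,y'\in B(x_k,1)$ and $\abs{f_k(y)-f_k(y')}\leq\frac12$, then
$d(y,y')\leq1$. Flatness at $(y,d(y,y'))$ then yields
\begin{equation}\label{E:bilip}
	d(y,y')\leq2\abs{f_k(y)-f_k(y')}.
\end{equation}

\smallskip\noindent\emph{Step 1: the two translates.}
For $v\in D_{1/4}$, set
\[
	w(v)=\min_{(z,t)\in Y}\big(t+\tfrac12\abs{z-v}^2\big),\qquad
	w^*(v)=\max_{(z,t)\in Y}\big(t-\tfrac12\abs{z-v}^2\big).
\]
By flatness, the extrema are attained at points with $\abs{z-v}=O(\sqrt\eta)$.
The function $w-\frac12\abs v^2$ is concave. Suppose that $w$ is differentiable
at $v$. Then the minimizer $(z,t)$ is unique, it is the lowest point of $Y$ over
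$z$, and $p=\nabla w(v)=v-z$ is the slope at $z$ of a paraboloid touching $Y$
from below.

Let $f_k(y_k)$ minimize the same expression over $Y_k$. Then $f_k(y_k)\to(z,t)$
and $d(x_k,y_k)<\frac12$. The open region below the corresponding paraboloid
misses $Y_k$, and it contains the tangent ball of radius $\frac12$ at $f_k(y_k)$.
So $y_k$ is a $\frac12$-contact point, and its normal is normal to the
paraboloid. In the limit,
\[
	(-p,1)/\sqrt{1+\abs p^2}\in S\cup-S.
\]
The set of $p$ with this property is closed and purely unrectifiable. By
Lemma~\ref{L:concave}, $w$ is concave. Symmetrically, $w^*$ is convex, and where
it is differentiable $p^*=\nabla w^*(v)=z-v$ is the slope of a paraboloid
touching $Y$ from above.

\smallskip\noindent\emph{Step 2: most points are touched from both sides.}
Since $w$ is concave, the map $v\mapsto v-\nabla w(v)$ does not decrease
distances. Let $Z$ be the image under this map of a $\sigma$-compact set of
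points of differentiability having full measure in $D_{1/4}$. Then $Z$ is
measurable, its measure is at least that of $D_{1/4}$, and it lies in
$D_{1/4+O(\sqrt\eta)}$. The same holds for the set $Z^*$ obtained from
$v\mapsto v+\nabla w^*(v)$. Hence $E=Z\cap Z^*$ has at least $1-O(\sqrt\eta)$
times the measure of $D_{1/4}$.

Let $z\in E$, and let $(z,t)$ and $(z,t^*)$ be the lowest and highest points of
$Y$ over $z$. We claim that $t=t^*$. If not, set $\rho=3(t^*-t)=O(\eta)$, and take
contact points $y_k,y_k^*$ as in Step 1 whose images converge to these two
points. By \eqref{E:bilip}, $y_k^*\in B(y_k,\rho)$ for large $k$. The normal at
$y_k$ is within $O(\sqrt\eta)$ of the vertical line. By
Lemma~\ref{L:contact}\,(a), so is the normal to a hyperplane witnessing
$\eta$-flatness at $(y_k,\rho)$. But then $f_k(y_k^*)$ is at distance at least
$\rho/4>\eta\rho$ from this hyperplane, a contradiction.

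\smallskip\noindent\emph{Step 3: the limit is flat.}
Let $z$ be a density point of $E$ belonging to $E$. The two paraboloids
associated with $z$ have the same height at $z$, and one is below the other at
all points of $E$. Hence they have the same slope $p(z)$ at $z$. For two such
points $z,z'$, write $\Delta z=z-z'$ and $\Delta p=p(z)-p(z')$. The concavity of
$w$ and the convexity of $w^*$ give
\[
	\gen{\Delta p,\Delta z+\Delta p}\leq0\leq\gen{\Delta p,\Delta z-\Delta p}.
\]
Thus $\Delta p=0$, and $p(z)$ is a constant $p_0=O(\sqrt\eta)$.

It follows that the concave function $w(v)-\gen{p_0,v}$ attains its maximum at
almost every point of $E+p_0$. The set of maximum points is convex and fills all
but a fraction $O(\sqrt\eta)$ of $D_{1/4}$, so it contains $D_{1/8}$. Hence $w$ is
affine on $D_{1/8}$, and likewise $w^*$. Therefore $Y$ has points over every
$z\in D_{1/10}$, and the lowest and highest of them are given by affine functions
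of slope $p_0$. These functions agree on $E\cap D_{1/10}\neq\emptyset$. So, over
$D_{1/10}$, the set $Y$ coincides with a hyperplane $P'$ through $0$.

Consequently $Y_k$ converges to $P'$ over $D_{1/10}$. By \eqref{E:bilip} and
Remark~\ref{R:chain}, applied along segments of $P'$,
\[
	d(y,y')\leq\abs{f_k(y)-f_k(y')}+o(1)
\]
uniformly for $y,y'\in B(x_k,1)$ with images in the ball of radius $\frac1{50}$
about $0$. Hence $f_k$ is $o(1)$-flat at $(x_k,\frac1{100})$ with respect to $P'$.
This contradicts the choice of $f_k$.
\end{proof}

\section{Condensed sets}\label{S:condensed}

\begin{thm}\label{T:nonexistence}
Let $n\geq2$. There is a connected open set $A\subset\Ss^n$ with smooth boundary
such that $A\cup-A=\Ss^n$, but no closed hypersurface in $\R^{n+1}$ is
$A$-directed. The complement of $A$ may be chosen to have arbitrarily small
volume. If $n=2$, then $A$ may in addition be chosen to be a disc.
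\end{thm}

The theorem will be deduced from the following criterion. The function $\tau$
should be thought of as the position along a winding channel.

\begin{prop}\label{P:criterion}
There is $\kappa=\kappa(n)\in(0,\frac14)$ with the following property. Let
$A\subset\Ss^n$, let $\tau\colon A\to\R$ be continuous and set
$A_c=\{\xi\in A:\abs{\tau(\xi)-c}\leq\frac14\}$. Suppose that for each $c\in\R$
there is $\alpha\in(0,\kappa]$ such that:
\begin{enumerate}
\item[(i)] $A_c$ is $\alpha$-rigid.
\item[(ii)] $\abs{\tau(\xi)-\tau(\xi')}\leq\kappa$ whenever $\xi,\xi'\in A_c$ and
$\abs{\xi-\xi'}\leq6\sqrt\alpha$.
\end{enumerate}
Then no closed hypersurface is $A$-directed.
\end{prop}
\begin{proof}
Suppose that $f$ is $A$-directed, and write $T=\tau\circ\nu$. Consider the
following two assertions.
\begin{enumerate}
\item[$(\mathrm F_r)$] $f$ is $\eta$-flat at $(x,\rho)$ for all $x\in M$ and
$\rho\leq r$.
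\item[$(\mathrm C_r)$] If $y,z$ are $\frac r2$-contact points and
$d(y,z)\leq2r$, then $\abs{\nu(y)-\nu(z)}\leq\frac14$ and
$\abs{T(y)-T(z)}\leq\frac14$.
\end{enumerate}
Both hold for small $r$, the second by uniform continuity of $\nu$ and $T$. The
first fails for large $r$. It therefore suffices to show that together they imply
$(\mathrm F_{2r})$ and $(\mathrm C_{2r})$.

Let $x\in M$. By $(\mathrm C_r)$, the normals at all $\frac r2$-contact points of
$B(x,r)$ lie in a single set $A_c$. By (i), $f$ is $\kappa$-flat at
$(x,\frac r{100})$. This holds for every $x$, so a bounded number of applications
of Lemma~\ref{L:enlarge} shows that $f$ is $O(\kappa)$-flat at $(x,\rho)$ for all
$x$ and all $\rho\in[\frac r{100},4r]$. If $\kappa$ is small, this gives
$(\mathrm F_{4r})$, and in particular $(\mathrm F_{2r})$.

Now let $y,z$ be $r$-contact points with $d(y,z)\leq4r$. Project the segment from
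$f(y)$ to $f(z)$ to a hyperplane witnessing flatness at $(y,4r)$. Divide it into
$2000$ equal parts and lift the interior points of division. By
Lemma~\ref{L:contact}\,(b) at scale $2r$, each lift is within $4\sqrt\eta\,r$ of
an $\frac r2$-contact point. We obtain $\frac r2$-contact points
\[
	y=y_0,\,y_1,\,\dots,\,y_{2000}=z\qquad\text{with}\qquad
	d(y_i,y_{i+1})\leq\tfrac r{500}+O(\sqrt\eta)\,r\leq\tfrac r{200}.
\]
Fix $i$, let $c=T(y_i)$, and let $\alpha$ be the corresponding number. By
$(\mathrm C_r)$ and (i), $f$ is $\alpha$-flat at $(y_i,\frac r{100})$. By
Lemma~\ref{L:restrict}, it is $10\alpha$-flat at $(y_{i+1},\frac r{200})$ with
respect to a parallel hyperplane. Lemma~\ref{L:contact}\,(a) shows that
$\nu(y_{i+1})$ is within $\sqrt{2\alpha}+\sqrt{20\alpha}\leq6\sqrt\alpha$ of
$\nu(y_i)$ or of $-\nu(y_i)$. The second alternative is excluded by
$(\mathrm C_r)$. Both normals lie in $A_c$, so by (ii),
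\[
	\abs{\nu(y_i)-\nu(y_{i+1})}\leq6\sqrt\kappa\qquad\text{and}\qquad
	\abs{T(y_i)-T(y_{i+1})}\leq\kappa.
\]
Summing over $i$ gives $(\mathrm C_{2r})$, provided that $\kappa$ is small.
\end{proof}

\subsection*{A rough homeomorphism}

\begin{lem}\label{L:rough}
There is a homeomorphism $\Phi$ of $\Ss^n$ such that $\Phi(-\xi)=-\Phi(\xi)$ and
$\Phi(L)$ is purely unrectifiable for every smooth hypersurface $L\subset\Ss^n$.
\end{lem}
\begin{proof}
Define an odd periodic map $W\colon\R^{n+1}\to\R^{n+1}$ by
\[
	W_i(y)=\sum_{j=1}^{n+1}3^{-j}\sin(i\,y_j)\qquad(i=1,\dots,n+1).
\]
For unit vectors $e,m$ and any $y$, the function $t\mapsto\gen{m,W(y+te)}$ is not
constant. Indeed, its terms of highest frequency come from the largest $i$ with
$m_i\neq0$ and from those $j$ for which $\abs{e_j}$ is maximal. They cannot
cancel, because $3^{-j}>\sum_{l>j}3^{-l}$. Fix a small $a>0$. Since $W$ is bounded
and analytic, the function
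\begin{equation}\label{E:oscillation}
	t\mapsto\gen{m,\,te+aW(y+te)}
\end{equation}
is not constant on $[0,1]$. By compactness and periodicity, its oscillation on
$[0,1]$ is at least a constant $b>0$, independent of $e$, $m$ and $y$.

Let $h_\delta(\xi)$ be the unit vector in the direction of
$\xi+a\delta W(\xi/\delta)$. If $a$ and $\delta$ are small, then $h_\delta$ is an
odd diffeomorphism of $\Ss^n$ which moves points by at most $\delta$, and the
formula defines a $2$-Lipschitz map near $\Ss^n$. Set $H_0=\mathrm{id}$ and
$H_j=H_{j-1}\circ h_{\delta_j}$. Here the $\delta_j$ are chosen inductively so that
\[
	\delta_j\leq2^{-j}\delta_{j-1}\qquad\text{and}\qquad
	\delta_j\Lambda_j^3\leq2^{-j},
\]
where $\Lambda_j\geq1$ bounds the $C^2$ norms of $H_{j-1}$ and its inverse. Then
$H_j$ and $H_j^{-1}$ converge uniformly to mutually inverse odd homeomorphisms.
Let $\Phi=\lim H_j^{-1}$. Note that
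$\abs{\Phi-H_j^{-1}}\leq\sum_{i>j}\delta_i=o(\delta_j)$.

By countable additivity it is enough to consider a compact set $L$ on which some
smooth function $g$ vanishes and $dg$ does not. Suppose that $\Phi(L)$ meets a
curve parametrized by arc-length in a set of positive length. At a density point
of the corresponding set of parameters where the curve has a unit derivative $e$,
let $\xi$ be its position. Then all the points $\xi+t\delta_je$, $t\in[0,1]$, are
within $o(\delta_j)$ of $\Phi(L)$, and hence of $H_j^{-1}(L)$. Their images under
$h_{\delta_j}$ are within $o(\delta_j)$ of $L_j=H_{j-1}^{-1}(L)$.

The function $g\circ H_{j-1}$ vanishes on $L_j$. Its gradient there is at least a
constant times $\Lambda_j^{-1}$, and its Hessian is at most a constant times
$\Lambda_j^2$. Since $\delta_j\Lambda_j^3\to0$, the part of $L_j$ within
$O(\delta_j)$ of $\xi$ is within $o(\delta_j)$ of an affine hyperplane whose unit
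normal $m_j$ is orthogonal to $\xi$. On the other hand,
\[
	\gen{m_j,h_{\delta_j}(\xi+t\delta_je)}
	=\delta_j\gen{m_j,\,te+aW(\xi/\delta_j+te)}+o(\delta_j).
\]
By \eqref{E:oscillation}, this oscillates by at least $b\delta_j-o(\delta_j)$, a
contradiction.
\end{proof}

\subsection*{The spiral}

\begin{cons}\label{C:spiral}
For $\xi=(\xi_0,\dots,\xi_n)\in\Ss^n$, define elliptic coordinates $s\in[0,1]$ and
$\theta\in\R/2\pi\Z$ by
\[
	\xi_0\cosh1=\cosh s\cos\theta,\qquad\xi_1\sinh1=\sinh s\sin\theta.
\]
The function $s$ is continuous on $\Ss^n$. The angle $\theta$ is well defined and
continuous where $s>0$, and it is defined up to sign where $s=0$. Thus
$\abs\theta\in[0,\pi]$ is continuous on all of $\Ss^n$. The antipodal map preserves
$s$ and adds $\pi$ to $\theta$. Each level set of $s$ is compact and lies in a
smooth hypersurface: for $s=0$ in $\{\xi_1=0\}$, for $s=1$ in $\{\xi_2=0\}$, and the
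others are themselves smooth hypersurfaces.

Given $0<\lambda<\frac12$ and $0<\eps<\lambda/7$, let
\[
	K=\{s\leq\lambda,\ \abs\theta\leq1\},\qquad
	\Gamma=\Big\{s\geq\lambda,\ \theta\equiv1+\frac{s-\lambda}\eps\Big\},\qquad
	X_0=K\cup\Gamma.
\]
Thus $\Gamma$ is a spiral wall and $K$ is a thickening of its inner edge. We have
$X_0\cap-X_0=\emptyset$, because $-K=\{s\leq\lambda,\ \abs\theta\geq\pi-1\}$,
$\Gamma\cap\{s\leq\lambda\}\subset K$ and $\Gamma\cap-\Gamma=\emptyset$.

Let $A^0=\Ss^n\smallsetminus X_0$. At a point of $A^0$ with $s\geq\lambda$, let
$\tilde\theta$ be the representative of $\theta$ for which
\begin{equation}\label{E:lift}
	\tilde\theta-1<\frac{s-\lambda}\eps<\tilde\theta-1+2\pi.
\end{equation}
In the $(\xi_0,\xi_1)$-disc, the part $s>\lambda$ of $A^0$ is convex in the
coordinates $(s,\tilde\theta)$, and it adjoins the connected region
$\{s\leq\lambda,\ \abs\theta>1\}$. It also reaches the boundary of the disc, over
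which the projection from $\Ss^n$ is one-to-one. Hence $A^0$ is connected.

Define $\tau_0\colon A^0\to\R$ to be $0$ where $s\leq\lambda$ and
$\max(0,\tilde\theta+1)$ where $s\geq\lambda$. The two definitions agree where
$s=\lambda$, since there $\tilde\theta\in(1-2\pi,-1)$. So $\tau_0$ is continuous.
From \eqref{E:lift} we read off the following properties of the set
$A^0_c=\{\abs{\tau_0-c}\leq\frac14\}$.
\begin{enumerate}
\item[(I)] If $c\leq\frac12$, then on $A^0_c$ we have $s\leq2\lambda$ and
$\tau_0=\max(0,1-\abs\theta)$.
\item[(II)] If $c>\frac12$, then on $A^0_c$ we have $s>\lambda$, and $s$ varies in
an interval of length $7\eps$. Moreover, $\abs{\tau_0(\xi)-\tau_0(\xi')}$ equals
the distance between $\theta(\xi)$ and $\theta(\xi')$ in $\R/2\pi\Z$ for
$\xi,\xi'\in A^0_c$.
\end{enumerate}
\end{cons}

\begin{proof}[Proof of Theorem~\ref{T:nonexistence}]
Let $\Phi$ be as in Lemma~\ref{L:rough}, and set $X=\Phi(X_0)$, $A=\Phi(A^0)$ and
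$\tau=\tau_0\circ\Phi^{-1}$. Then $A$ is open and connected, and it satisfies
\eqref{E:antipodal} because $X\cap-X=\emptyset$. The image under $\Phi$ of each
level set of $s$ is compact and purely unrectifiable. We choose the parameters in
the following order.

First choose $\alpha_1\in(0,\kappa]$ so that the continuous function
$\max(0,1-\abs\theta)\circ\Phi^{-1}$ varies by at most $\kappa$ between points at
distance at most $6\sqrt{\alpha_1}$. By Proposition~\ref{P:rigid}, we can then
choose $\lambda$ so that $\Phi(\{s\leq2\lambda\})$ is $\alpha_1$-rigid.

Next choose $\alpha_2\in(0,\kappa]$ so that $\theta\circ\Phi^{-1}$ varies by at
most $\kappa$ between points of the compact set $\Phi(\{s\geq\lambda\})$ at distance
at most $6\sqrt{\alpha_2}$. By Proposition~\ref{P:rigid}, $[0,1]$ is covered by
relatively open intervals $J$ such that $\Phi(\{s\in J\})$ is $\alpha_2$-rigid.
Choose $\eps<\lambda/7$ so that $7\eps$ is less than a Lebesgue number of this
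cover.

By (I) and (II), the hypotheses of Proposition~\ref{P:criterion} hold, with
$\alpha=\alpha_1$ if $c\leq\frac12$ and $\alpha=\alpha_2$ otherwise. Hence no closed
hypersurface is $A$-directed.

It remains to arrange the additional properties. A purely unrectifiable Borel set
has volume zero, by Fubini's theorem. This applies to $\Phi(\{s=0\})$, and also to
$\Phi(\Gamma)$, since $\Gamma$ lies in the union of a smooth hypersurface and a
point. So the volume of $X$ tends to $0$ with $\lambda$. If $n=2$, then $X$ is
connected, so $A$ is simply connected. Finally, exhaust $A$ by smoothly bounded
domains, which can be taken to be discs if $n=2$. A large enough one contains the
compact set $\{\xi:\dist(\xi,X)\geq\dist(\xi,-X)\}\subset A$, and therefore still
satisfies \eqref{E:antipodal}. We replace $A$ by this domain.
\end{proof}

\begin{rem}
The set $A$ is condensed if $\lambda$ and $\eps$ are small. Indeed, a compact purely
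unrectifiable set contains no great arc, so we may also require that each $A_c$
contain no great arc of length $6\sqrt\alpha$. But an arc of this length in $A$
which starts where $\tau=c$ cannot leave $A_c$, by Proposition~\ref{P:criterion}\,(ii).
\end{r}

\section{Grafting}\label{S:grafting}

Fix an open set $A\subset\Ss^n$. Let $V$ be the space of linear maps
$\R^n\to\R^{n+1}$. An injective $F\in V$ has a positive unit normal $\nu(F)$, and
$\nu$ is a fiber bundle projection with connected fibers. Let
$\sr R=\nu^{-1}(A)$, an open subset of $V$. A \emph{principal subspace} of $V$ is an
affine subspace of the form
\[
	\Pi=\{F+a\otimes\ell:a\in\R^{n+1}\},
\]
where $F\in V$ and $\ell$ is a nonzero linear form on $\R^n$.

Let $\sr Q$ be the vector space of \emph{quasi-periodic} maps
$\phi\colon\R^n\to\R^{n+1}$. These are the maps $\Theta\circ L$, where
$L\colon\R^n\to\R^m$ is linear, $\Theta$ is smooth and $\Z^m$-periodic, and $m$ is
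arbitrary. We give $\sr Q$ the norm $\sup\abs\phi+\sup\abs{d\phi}$.

\begin{defn}
A \emph{corrugation} of $F\in V$ is a map $\phi\in\sr Q$ such that $F+d\phi$ takes
its values in a compact subset of $\sr R$. The pairs $(F,\phi)$ of this kind form an
open set $\sr E\subset V\times\sr Q$. A \emph{class} over $F$ is a path component of
the set of corrugations of $F$. A \emph{section} over a subset $E\subset V$ assigns
to each $F\in E$ a class over $F$, in such a way that near each point of $E$ these
classes are represented by one and the same $\phi$.
\end{defn}

Since $\sr E$ is open and paths are compact, two sections which agree at a point
agree near it. The map $\phi=0$ defines a section $\iota$ over $\sr R$.

\begin{lem}\label{L:torus}
If the zero map has a corrugation, then the $n$-torus admits a smooth $A$-directed
immersion.
\end{lem}
\begin{proof}
Let $\phi=\Theta\circ L$ be a corrugation of $0$. Restricting $\Theta$ to a
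subtorus, we may assume that $L(\R^n)$ is dense in $\R^m/\Z^m$. Then
$d\Theta\circ L\in\sr R$ at every point of this torus. The same is true for a
rational $L'$ close to $L$, and $\Theta\circ L'$ is periodic under a lattice.
\end{proof}

Grafting a segment onto a curve amounts to letting its tangent linger at a chosen
value. We now do the same with tangent hyperplanes, and repeat the operation
periodically along the hypersurface.

\begin{prop}\label{P:grafting}
Let $\Pi$ be a principal subspace and let $\sr C$ be a connected component of
$\sr E\cap(\Pi\times\sr Q)$. Then the projection of $\sr C$ to $\Pi$ is convex, and
over each of its points $\sr C$ contains exactly one class.
\end{prop}
\begin{proof}
Write the points of $\Pi$ as $F+a\otimes\ell$ and the points of $\sr C$ as
$(a,\phi)$. Let $(a_0,\phi_0),(a_1,\phi_1)\in\sr C$. It suffices to join them by a
path in $\sr C$ which lies over the segment $[a_0,a_1]$. The case $a_0=a_1$ then
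gives the uniqueness of the class.

Since $\sr C$ is a connected open subset of a normed affine space, the two points
are joined by a smooth path $\omega\colon[0,1]\to\sr C$ contained in a
finite-dimensional subspace. Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ on
$(-\infty,-1]$ and to $1$ on $[1,\infty)$. For $\delta>0$, set
\[
	b_s(t)=\chi\Big(\frac{s-\sin^2\pi t}\delta\Big),\qquad
	\mu_s=\int_0^1b_s(t)\,dt,\qquad
	\bar a_s=(1-\mu_s)a_0+\mu_sa_1,
\]
where $s\in[-\delta,1+\delta]$ and $t\in\R/\Z$. The loop $t\mapsto\omega(b_s(t))$
lingers at the endpoints of $\omega$, except during a time which tends to $0$ with
$\delta$, uniformly in $s$. So the mean of its first component is $\bar a_s+o(1)$.
Fix a small $\delta$ and translate the first component to make its mean exactly
$\bar a_s$. We obtain a smooth family of loops $(a_{s,t},\phi_{s,t})$ in $\sr C$. For
$s=-\delta$ and $s=1+\delta$ they are constant, equal to $(a_0,\phi_0)$ and
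$(a_1,\phi_1)$, respectively.

The function $G_s(t)=\int_0^t(a_{s,u}-\bar a_s)\,du$ is periodic in $t$. For
$\eps>0$, define
\[
	\psi_s(x)=\eps^{-1}G_s(\eps\ell(x))+\phi_{s,\eps\ell(x)}(x)\qquad(x\in\R^n).
\]
The $\phi_{s,t}$ lie in a finite-dimensional subspace of $\sr Q$, so $s\mapsto\psi_s$
is a continuous path in $\sr Q$, from $\phi_0$ to $\phi_1$. With $t=\eps\ell(x)$,
\[
	F+\bar a_s\otimes\ell+d\psi_s(x)
	=\big[F+a_{s,t}\otimes\ell+d\phi_{s,t}(x)\big]
	+\eps\,\partial_t\phi_{s,t}(x)\otimes\ell.
\]
The term in brackets ranges over a compact subset of $\sr R$ which is independent of
$\eps$, and $\partial_t\phi_{s,t}(x)$ is bounded. Hence $(\bar a_s,\psi_s)$ is the
required path when $\eps$ is small.
\end{proof}

\begin{cor}\label{C:sections}
Sections have the following properties.
\begin{enumerate}
\item[(a)] A section over a connected subset $E$ of a principal subspace extends
uniquely to a section over $\conv E$.
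\item[(b)] Two sections over a connected subset of $V$ which agree at one point are
equal.
\item[(c)] Let $\sigma$ be a section over $E$ and let $Z\subset\overline E$. Suppose
that each $p\in Z$ is the center of an open ball carrying a section which agrees with
$\sigma$ on the part of $E$ inside the ball. Then $\sigma$ extends to the union of
$E$ and a neighborhood of $Z$.
\item[(d)] Let $\sigma$ be a section over $E$. Let $\gamma_t\colon Q\to E$ be a
continuous family of maps of a compact connected space $Q$, each with image in a
principal subspace. Let $F_t\in\conv\gamma_t(Q)$ depend continuously on $t$. Then the
classes over $F_t$ given by \textup{(a)} are represented, locally in $t$, by a single
$\phi$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) The component $\sr C$ containing the class over $F$ is a locally constant function
of $F\in E$, hence constant. By Proposition~\ref{P:grafting}, the open set $\sr C$
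defines a section over a convex set containing $E$. Any extension must lie in $\sr C$
as well. The same reasoning proves (b) for subsets of a principal subspace.

(b) The set where the sections agree is open, and we show that it is closed. Near a
given point, they are represented by fixed maps $\phi$ and $\phi'$, which are
corrugations of every matrix in a small cube about this point. Suppose that $\phi$ and
$\phi'$ belong to the same class over one matrix of the cube. Varying a single column
keeps us in a principal subspace, and so preserves this property. Varying the columns
one at a time, we see that it holds throughout the cube.

(c) Shrink all the balls by a factor of $3$. If two of the shrunken balls meet, then
the center of one of them lies in both of the original balls. The intersection of the
original balls is thus a convex set containing a point of $E$, and their sections agree
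on it by (b). So the sections over the shrunken balls fit together.

(d) Fix $t_0$. By (c), the section over the compact set $\conv\gamma_{t_0}(Q)$ extends
to a section $\tilde\sigma$ over a neighborhood of it. For $t$ near $t_0$, this
neighborhood contains $\conv\gamma_t(Q)$, and $\tilde\sigma$ agrees with $\sigma$ at a
point of $\gamma_t(Q)$. By (b), it agrees with $\sigma$ on all of $\gamma_t(Q)$. Hence
the class over $F_t$ is $\tilde\sigma(F_t)$.
\end{proof}

\section{Diffuse sets}\label{S:diffuse}

Given a great circle $C\subset\Ss^n$ and $\rho\in(0,\frac\pi2]$, let $N_\rho(C)$ be the
set of points whose spherical distance to $C$ is less than $\rho$.

\begin{thm}\label{T:existence}
Let $A\subset\Ss^n$ be an open set such that $A\cup-A=\Ss^n$. Suppose that $A$ contains
a closed half of a great circle $C$, and that $A\cap N_\rho(C)$ is connected for every
$\rho\in(0,\frac\pi2]$. Then the $n$-torus admits a smooth $A$-directed immersion.
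\end{thm}

By a \emph{solution} over a set $U\subset\Ss^n$ we mean a section over $\nu^{-1}(U)$.
Thus $\iota$ is a solution over $A$. Since $\nu^{-1}(U)$ is connected whenever $U$ is,
parts (b) and (c) of Corollary~\ref{C:sections} hold for solutions, with small round
balls of $\Ss^n$ in (c). The next lemma explains the role of semicircles.

\begin{lem}\label{L:semicircle}
Let $\sigma$ be a solution over an open set $U$ which contains a closed half $I$ of a
great circle $C$. Then, for some $\rho>0$, there is a solution over $N_\rho(C)$ which
agrees with $\sigma$ over $I$.
\end{lem}
\begin{proof}
Take $C=\{(\cos t,\sin t,0):t\in\R\}$. Since $U$ is open, it contains a closed arc
$t\in J$ of length greater than $\pi$ with $I$ in its interior. For $\xi$ near $C$, let
$\vartheta$ be the polar angle of its first two coordinates, and let
$e=(-\sin\vartheta,\cos\vartheta,0)$. This is a unit vector orthogonal to $\xi$. If
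$\rho$ is small and $\xi\in N_\rho(C)$, then
\begin{equation}\label{E:arc}
	\cos u\,\xi+\sin u\,e\in U\qquad\text{whenever }u+\vartheta\in J.
\end{equation}

Let $\nu(F)=\xi$, and consider the principal subspace formed by the maps
\[
	F_a=F+(a-e)\otimes\gen{e,F(\cdot)}\qquad(a\in\R^{n+1}).
\]
Note that $F_e=F$. If $a=R(\cos u\,e-\sin u\,\xi)$ with $R>0$, then $F_a$ is obtained
from $F$ by stretching along $e$ and rotating the plane of $\xi$ and $e$ through the
angle $u$. Its normal is therefore the vector in \eqref{E:arc}. Fix a large $R$ and let
$u+\vartheta$ range over $J$. The points $a$ describe a circular arc of angle greater
than $\pi$, whose convex hull contains $e$. By Corollary~\ref{C:sections}\,(a), $\sigma$
determines a class over $F$. By Corollary~\ref{C:sections}\,(d), these classes form a
solution over $N_\rho(C)$.

If $\xi\in I$, the value $u=0$ is allowed. The segment from $a=Re$ to $a=e$ then joins
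the arc to $F$ within the domain of $\sigma$, so the new class is $\sigma(F)$.
\end{proof}

\begin{lem}\label{L:spread}
Under the hypotheses of Theorem~\ref{T:existence}, there is a solution over all of
$\Ss^n$.
\end{lem}
\begin{proof}
Write $N_\rho=N_\rho(C)$. Call $\rho\in(0,\frac\pi2]$ \emph{good} if there is a solution
over $N_\rho$ which agrees with $\iota$ over $A\cap N_\rho$. Since $A\cap N_\rho$ is
connected, it is enough to check agreement at one point. By Lemma~\ref{L:semicircle},
small values of $\rho$ are good. By Corollary~\ref{C:sections}\,(b), the solutions for
different good values are restrictions of one another. Hence there is a largest good
value $\rho$. Let $\sigma$ be the corresponding solution. Together with $\iota$ it defines
a solution $\bar\sigma$ over $N_\rho\cup A$.

Let $\xi\in\partial N_\rho$. Choose a point of $C$ orthogonal to $\xi$, and let $C'$ be
the great circle through this point and $\xi$. Then
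$C'\smallsetminus\{\pm\xi\}\subset N_\rho$. By \eqref{E:antipodal}, at least one of
$\pm\xi$ lies in $A$. So $C'\cap(N_\rho\cup A)$ is either $C'$ or $C'$ minus one point. It
is connected and contains a closed semicircle. By Lemma~\ref{L:semicircle}, there is a
solution $\sigma'$ near $C'$ which agrees with $\bar\sigma$ over this semicircle, and hence
over $C'\cap(N_\rho\cup A)$.

If $B$ is a small ball about $\xi$, then $B\cap N_\rho$ is connected. This is also true
for $\rho=\frac\pi2$, when $\partial N_\rho$ has codimension $2$. As $B\cap N_\rho$ meets
$C'$, we have $\sigma'=\sigma$ over it. By Corollary~\ref{C:sections}\,(c), $\sigma$
extends to a neighborhood of $\overline{N_\rho}$. If $\rho<\frac\pi2$, this produces a
larger good value, which is impossible. Therefore $\rho=\frac\pi2$, and
$\overline{N_\rho}=\Ss^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:existence}]
For $0\leq j\leq n$, let $E_j\subset V$ consist of the matrices whose first $j$ columns
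are orthonormal and whose other columns vanish. By Lemma~\ref{L:spread}, there is a section
over $E_n$. Suppose that there is one over $E_j$, with $j\geq1$. If the first $j-1$ columns
are fixed, the $j$-th ranges over a sphere of dimension $n+1-j\geq1$. This is a compact
connected subset of a principal subspace, and its center is a point of $E_{j-1}$. Locally
these spheres form a continuous family. By parts (a) and (d) of
Corollary~\ref{C:sections}, we obtain a section over $E_{j-1}$. By induction there is one
over $E_0=\{0\}$, and Lemma~\ref{L:torus} applies.
\end{proof}

\subsection*{Omitted sets}

\begin{cor}\label{C:omitted}
Let $X\subset\Ss^n$ be closed, with $X\cap-X=\emptyset$. The Gauss map of some immersed
$n$-torus omits $X$ in each of the following cases:
\begin{enumerate}
\item[(a)] $X$ has topological dimension at most $n-2$ and misses some closed great
semicircle.
\item[(b)] $X$ has $(n-1)$-dimensional Hausdorff measure zero.
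\item[(c)] $n=2$, and $X$ is a finite disjoint union of closed round discs which misses
some great circle.
\end{enumerate}
\end{cor}
\begin{proof}
We apply Theorem~\ref{T:existence} to $A=\Ss^n\smallsetminus X$.

(a) A set of dimension at most $n-2$ does not disconnect any connected open subset of
$\Ss^n$ (\cite{HurWal}, Chapter IV).

(b) A set of $(n-1)$-dimensional measure zero has dimension at most $n-2$ (\cite{HurWal},
Chapter VII). Choose $\xi\notin X\cup-X$. The projection along meridians from
$\Ss^n\smallsetminus\{\pm\xi\}$ to the equator of $\xi$ is Lipschitz on $X$, so the image of
$X$ has measure zero. Hence some great circle through $\xi$ misses $X$, and (a) applies.

(c) Let $C$ be the great circle. The complement of $N_\rho(C)$ consists of two caps, or two
points. Each disc meets at most one of them, and does so in a convex set. By Janiszewski's
theorem \cite{Newman}, if two compact subsets of $\Ss^2$ do not separate it and have
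connected or empty intersection, then their union does not separate it. Adding the discs one
at a time, we conclude that $A\cap N_\rho(C)$ is connected.
\end{proof}

\begin{exm}
On $\Ss^2$, place small disjoint round discs in two staggered rows near latitude $30^\circ$
north, so that every meridian meets one of them. Do the same near latitude $60^\circ$ south.
Their union $X$ misses the equator and contains no antipodal pair, so it is omitted by the
Gauss map of a torus. On the other hand, every closed half of a great circle through the
poles meets $X$, and every point lies on such a circle. So the theorem of Gromov quoted in
the introduction does not apply.
\end{exm}

\section{Final remarks}\label{S:final}

\subsection*{Other manifolds}
Theorem~\ref{T:nonexistence} excludes all closed manifolds, whereas
Theorem~\ref{T:existence} produces only tori. For $n=2$ nothing is lost: the degree of the
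Gauss map is half the Euler characteristic, so only a torus can omit a direction. For
$n\geq3$ we have not tried to extend Theorem~\ref{T:existence} to other parallelizable
manifolds. This would require information on the higher homotopy groups of the spaces of
corrugations, of which we used only the components.

\subsection*{Two questions}
Our results leave a gap between the condensed and diffuse cases, which is described by two
questions that we cannot answer.

First, does every spherical image contain a closed great semicircle? If so, no condensed
set would contain a spherical image, and the condition in Corollary~\ref{C:omitted}\,(a)
would be necessary. The method of \S\ref{S:condensed} depends on walls which separate the
sphere locally. It says nothing about the complement of many small discs, for instance.

Second, can the connectivity hypothesis of Theorem~\ref{T:existence} be replaced by the
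connectedness of $A$? The proof of Lemma~\ref{L:spread} may break down if the only paths in
$A$ leading to some point of $A\cap N_\rho(C)$ leave the tube on the way. We do not know
whether this reflects a further obstruction.

\end{document}
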